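\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathfrak{M}(n,\kappa)}

\begin{document}

\title{Timelike Ricci curvature and Gromov-Hausdorff precompactness of spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove a Gromov precompactness theorem for globally hyperbolic spacetimes with timelike Ricci curvature bounded from below, in the Lorentzian Gromov-Hausdorff distance of Minguzzi and Suhr. No sectional curvature bound, symmetry or non-collapsing is assumed. We first obtain a Bishop-Gromov type inequality for chronological diamonds, with optimal exponents. Then we show that lower bounds on the volume of diamonds produce nets for the distinction metric. It follows that causal diamonds of bounded diameter are precompact if their axis can be prolonged by a fixed amount as a maximizing geodesic. So are slabs around compact Cauchy hypersurfaces with bounded mean curvature, bounded diameter and intrinsic Ricci curvature bounded from below. Finally, we give a necessary and sufficient condition for the precompactness of an arbitrary family of causally convex sets under a timelike Ricci bound.
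\end{abstract}

\noindent Key Words: Lorentzian metric spaces, Ricci curvature, volume comparison, precompactness

\tableofcontents

\section{Introduction}

By a theorem of Gromov \cite{gromov}, closed Riemannian manifolds of bounded dimension and diameter, with Ricci curvature bounded from below, form a precompact family for the Gromov-Hausdorff distance. In this work we establish a version of this theorem for spacetimes.

A Gromov-Hausdorff distance built from the Lorentzian distance alone goes back to Noldus \cite{noldus} and Bombelli and Noldus \cite{bn}. It was developed by M\"uller \cite{muller} and, independently, by Minguzzi and Suhr \cite{ms}, whose bounded Lorentzian metric spaces are the setting adopted here. Minguzzi and Suhr proved that a family is precompact if the diameters and the cardinalities of $\epsilon$-nets for the {\em distinction metric} are uniformly bounded. They left open whether such bounds can be derived from Ricci curvature. The question is recalled in \cite{mos}, and a synthetic version is among the open problems in the review by Cavalletti and Mondino \cite{cmrev}.

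The geometric precompactness theorems obtained so far need more than a timelike Ricci bound. Mondino and S\"amann \cite{mos} introduced a convergence based on coverings by causal diamonds. They proved precompactness under a lower bound on the timelike {\em sectional} curvature, for spacetimes with a compact Cauchy hypersurface $\Sigma$ of bounded diameter and second fundamental form, along which the ambient Ricci tensor is bounded from below \cite[Thm.\ 8.9]{mos}. They conjectured that the sectional bound can be weakened to a Ricci bound. Ketterer \cite{ketterer} obtained precompactness, in another topology, for warped products with a lower bound on the full Ricci tensor.

The work closest to ours is that of Che, Gieger and S\"amann \cite{cgs}. In a synthetic setting, they proved a doubling property for diamonds from the timelike measure contraction property together with an {\em upper} sectional curvature bound, and deduced precompactness for classes of warped products. They also observed that doubling fails for large diamonds in anti-de Sitter spacetime. Recently, Gigli, Graf, McCann, Ohanyan, Woolgar and Zanardini \cite{split} showed that almost splitting holds under timelike sectional bounds but fails for Ricci-flat spacetimes.

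We show that precompactness does hold under a Ricci bound. Consider smooth globally hyperbolic spacetimes of dimension at most $n$, $n\ge3$, with a common lower bound on the timelike Ricci curvature. Let $d$ be the Lorentzian distance and $m$ the volume. Our basic estimate (Theorem \ref{vol}) is
\[
m(I(x,z))\ge c\Big(\frac{d(x,z)}{D}\Big)^{2n-2}m(B)
\]
for every $B\subset J^+(z)$ on which $d(x,\cdot)\le D$. The exponent is optimal. From it we deduce three precompactness theorems.
\begin{enumerate}
\item The causally convex sets $X$ for which there are points $q,r$ with $X\subset J^-(q)$, $d(q,r)\ge\delta>0$ and $d(\cdot,r)\le D$ on $X$ form a precompact family (Theorem \ref{main}). The margin $\delta$ cannot be dropped.
\item Slabs of fixed height around a compact Cauchy hypersurface $\Sigma$ are precompact, given bounds on the mean curvature and diameter of $\Sigma$ and a lower bound on its intrinsic Ricci curvature (Theorem \ref{slab}). This settles the question of Mondino and S\"amann for slabs and for the distance of \cite{ms}. The answer is negative if their other hypotheses are kept unchanged (Example \ref{bags}). It is positive if the Ricci bound along $\Sigma$ is imposed on the induced metric.
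\item An arbitrary family of causally convex sets is precompact if and only if the diameters are bounded and, away from the future boundary, each set is covered by the pasts of a bounded number of points (Theorem \ref{iff}).
\end{enumerate}

The proof of the volume estimate is modelled on the segment inequality of Cheeger and Colding \cite{cc}, and is closed by the iteration of De Giorgi and Stampacchia \cite{stampacchia}. Its Lorentzian ingredient is the following. The product $g(\nabla d(\cdot,z),\nabla d(\cdot,w))$ is both the derivative of $d(\cdot,z)$ along the geodesics directed to $w$, and the derivative of $d(\cdot,w)$ along those directed to $z$. We need to control it in the first role, and we can integrate it in the second. The nets are then obtained from a Rellich type argument for monotone functions.

The usual route to Gromov's theorem, through doubling of balls, is not available: the cardinality of the nets can be exponential in $1/\epsilon$ (Example \ref{expo}). Coverings by small diamonds cannot be bounded at all (Example \ref{holes}), and we make no claim about the pointed convergence of \cite{mos}. We treat smooth spacetimes only. Measure contraction by itself would not suffice (Example \ref{finsler}).

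\subsection{Basic definitions}

Spacetimes are smooth and connected, of dimension at least two and signature $(-,+,\dots,+)$. We write $d_p=d(p,\cdot)$, $d^p=d(\cdot,p)$, $I(p,q)=I^+(p)\cap I^-(q)$ and $J(p,q)=J^+(p)\cap J^-(q)$. Throughout, $n\ge3$ is an integer, $\kappa\ge0$ and $D>0$. Unless otherwise stated, $c$ and $C$ are positive constants that depend only on $n$ and $\kappa D$.

\begin{definition}
The class $\MM$ consists of the globally hyperbolic spacetimes of dimension at most $n$ such that $\Ric(\xi,\xi)\ge-\kappa^2$ for every unit timelike vector $\xi$. A {\em region} is a non-empty causally convex Borel subset $X$ of such a spacetime, with $\diam X:=\sup_{X\times X}d<\infty$.
\end{definition}

The distinction (semi-)metric of a region $X$ is
\[
\gamma(x,x')=\sup_{z\in X}\max\{|d(x,z)-d(x',z)|,\ |d(z,x)-d(z,x')|\}.
\]
We denote by $N(X,\epsilon)$ the least cardinality of an $\epsilon$-net of $(X,\gamma)$.

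A {\em bounded Lorentzian metric space} \cite{ms} is a set with a function $d\ge0$ which satisfies the reverse triangle inequality on chronological triples, distinguishes points, and is continuous for a topology in which the sets $\{d\ge\epsilon\}$, $\epsilon>0$, are compact. All such spaces will contain the point $i^0$ at zero distance from and to every point, so they are compact for $\gamma$. Such a space is a {\em length space} if chronologically related points are joined by maximal isocausal curves. The distance $d_{GH}$ is the infimum of the distortion of $d$ over all correspondences. We use two results of Minguzzi and Suhr.
\begin{itemize}
\item[(A)] A sequence of bounded Lorentzian metric spaces with bounded diameters, and with bounded $N(\cdot,\epsilon)$ for each $\epsilon>0$, has a subsequence which converges to a bounded Lorentzian metric space \cite[Thm.\ 7.8]{ms}.
\item[(B)] A bounded Lorentzian metric space which is a limit of length spaces is a length space \cite[Thm.\ 5.18]{ms}.
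\end{itemize}

Let $X$ be a region with $N(X,\epsilon)<\infty$ for every $\epsilon>0$. Adjoin $i^0$ to it, identify points at zero $\gamma$-distance, and complete with respect to $\gamma$. Since $|d(x,y)-d(x',y')|\le\gamma(x,x')+\gamma(y,y')$, the function $d$ extends continuously to the resulting compact space $\hat X$. The reverse triangle inequality persists, and by density the metric of $\hat X$ is its distinction metric. Thus $\hat X$ is a bounded Lorentzian metric space. If $X$ is compact, then $X\to\hat X$ is continuous and no completion is needed.

\begin{definition}
A family of regions is {\em precompact} if $\hat X$ is defined for each member $X$, and every sequence of these spaces has a subsequence that $d_{GH}$-converges to a bounded Lorentzian metric space.
\end{definition}

\begin{proposition}\label{utb}
A family of regions is precompact iff $\diam X$ and, for each $\epsilon>0$, $N(X,\epsilon)$ are bounded on it. All the limits are bounded Lorentzian length spaces.
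\end{proposition}

\begin{proof}
Sufficiency is (A). A correspondence of distortion $\eta$ distorts $\gamma$ by at most $2\eta$ and the diameter by at most $\eta$. So $\diam X$ and $N(X,\epsilon)$ stay bounded along convergent sequences, which gives necessity.

If $X$ is compact, its maximizing timelike geodesics project to maximal isocausal curves, so $\hat X$ is a length space. In general $\hat X$ is approximated by the spaces associated with the compact regions $J^+(F)\cap J^-(F)$, where $F$ runs over finer and finer finite nets of $X$. The last statement follows from (B).
\end{proof}

\section{Contraction along geodesics}

Let $M\in\MM$. We recall some standard facts, see \cite[Ch.\ 9]{bee} and \cite{mccann,tg}. The distance $d$ is finite and continuous, and it is locally Lipschitz where it is positive. Chronologically related points are joined by a maximizing geodesic.

Call a pair $y\ll w$ {\em regular} if $w$ is not in the cut locus of $y$. Regular pairs form an open set on which $d$ is smooth. If either point of a chronological pair is fixed, almost every choice of the other gives a regular pair. A regular pair is joined by a unique affinely parametrized maximizing geodesic $\sigma_{yw}\colon[0,1]\to M$. It depends smoothly on the pair, and its subarcs join regular pairs. By the first variation formula, at the point $\sigma_{yw}(t)$ we have
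\begin{equation}\label{grad}
\nabla(d^w)^2=2(1-t)\,\dot\sigma_{yw}(t)\quad(t<1),\qquad
\nabla(d_y)^2=-2t\,\dot\sigma_{yw}(t)\quad(t>0).
\end{equation}

The next lemma is the smooth form of the timelike measure contraction property of \cite{cm}. We set $A=e^{n\kappa D}$.

\begin{lemma}
For every Borel function $f\ge0$ and every $0<t<1$,
\begin{align}
\int_{\{0<d_y\le D\}}f(\sigma_{yw}(t))\,\dd m(w)&\le t^{-n}A^{1-t}\int f\,\dd m&&\text{for every }y,\label{c1}\\
\int_{\{0<d^w\le D\}}f(\sigma_{yw}(t))\,\dd m(y)&\le(1-t)^{-n}A^{t}\int f\,\dd m&&\text{for every }w.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
Let $k=\dim M$. On regular pairs the map $w\mapsto\sigma_{yw}(t)$ is injective. By the Bishop comparison theorem for timelike geodesics, its Jacobian is at least $t(\sinh(t\rho)/\sinh\rho)^{k-1}$, where $\rho=\kappa\,d(y,w)/\sqrt{k-1}$ and the quotient is read as $t$ if $\kappa=0$. Integrating $\coth s\le1+1/s$ gives $\sinh(t\rho)/\sinh\rho\ge te^{-(1-t)\rho}$. So the Jacobian is at least $t^nA^{t-1}$, and \eqref{c1} follows by a change of variables. Inequality \eqref{c2} is its time dual.
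\end{proof}

We call a function {\em monotone} if it is non-decreasing along future directed timelike curves. The following is a weak form of the d'Alembert comparison theorem, cf.\ \cite{octet}, localized to a superlevel set of the distance.

\begin{lemma}\label{flux}
Let $z\in M$ and $v=d^z$. Let $\Omega\subset I^-(z)$ be an open set of finite volume on which $v\le D$, and such that $I(y,z)\subset\Omega$ for every $y\in\Omega$. Let $\varphi\colon\Omega\to[0,E]$ be continuous, monotone and almost everywhere differentiable. Then $g(\nabla v,\nabla\varphi)\ge0$ almost everywhere on $\Omega$, and for every $a>0$
\[
\int_\Omega(v-a)_+\,g(\nabla v,\nabla\varphi)\,\dd m\le CE\,V(a),\qquad V(a):=m(\Omega\cap\{v>a\}).
\]
\end{lemma}

\begin{proof}
Let $\chi(s)=(1-a/s)_+$. Put $f=\chi(v)\varphi$ on $\Omega$ and $f=0$ elsewhere, so that $\int f\,\dd m\le EV(a)$. For almost every $y\in\Omega$ the point $y_t=\sigma_{yz}(t)$ is defined. It lies in $\Omega$, and $v(y_t)=(1-t)v(y)$. With $v=v(y)$ we have
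\[
\chi((1-t)v)\,[\varphi(y_t)-\varphi(y)]=f(y_t)-f(y)+\varphi(y)\,[\chi(v)-\chi((1-t)v)].
\]
The last bracket vanishes if $v\le a$, and is at most $t/(1-t)$ otherwise. Thus by \eqref{c2}
\[
\int_\Omega\chi((1-t)v)\,[\varphi(y_t)-\varphi(y)]\,\dd m(y)\le\Big((1-t)^{-n}A^t-1+\frac{t}{1-t}\Big)EV(a).
\]
The integrand is non-negative. By \eqref{grad}, $[\varphi(y_t)-\varphi(y)]/t\to v\,g(\nabla v,\nabla\varphi)$ almost everywhere as $t\to0$. Divide by $t$, apply Fatou's lemma, and use $v\chi(v)=(v-a)_+$.
\end{proof}

We shall also need Stampacchia's iteration lemma \cite{stampacchia}.

\begin{lemma}\label{iter}
Let $K,\beta>0$. Let $V\colon[a_0,\infty)\to[0,\infty)$ be non-increasing, positive on $[a_0,L)$ for some $L>a_0$, and such that $(b-a)^2V(b)\le KV(a)^{1+\beta}$ for $b>a\ge a_0$. Then $(L-a_0)^2\le4^{1+1/\beta}KV(a_0)^\beta$.
\end{lemma}

\begin{proof}
Denote the right-hand side by $\ell^2$, $\ell>0$, and let $a_j=a_0+\ell(1-2^{-j})$. By induction $V(a_j)\le4^{-j/\beta}V(a_0)$. Hence $V(a_0+\ell)=0$, so $a_0+\ell\ge L$.
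\end{proof}

From now on $\beta=1/(n-1)$.

\section{Volume of diamonds}

\subsection{A Bishop-Gromov inequality}

\begin{theorem}\label{vol}
Let $M\in\MM$, let $x\ll z$ and $L=d(x,z)$. Let $B\subset J^+(z)$ be a Borel set and $E>0$ a number such that
\[
d(x,w)\le D,\qquad d(x,w)^2-d(z,w)^2\le E\qquad\text{for every }w\in B.
\]
Then
\begin{equation}\label{sharp}
m(I(x,z))\ge c\,\Big(\frac LD\Big)^2\Big(\frac{L^2}{E}\Big)^{n-2}m(B).
\end{equation}
In particular, as $E=D^2$ is always admissible, $m(I(x,z))\ge c\,(L/D)^{2n-2}m(B)$. The time dual statement also holds.
\end{theorem}

Observe that the finiteness of $m(B)$ is part of the conclusion.

\begin{proof}
By passing to subsets we can assume $0<m(B)<\infty$. The reverse triangle inequality then gives $L\le D$ and $L^2\le E$. Let $\Omega=I(x,z)$ and $v=d^z$. These satisfy the assumptions of Lemma \ref{flux}. Fix $a>0$ and let
\[
\Omega_a=\Omega\cap\{v>a\},\qquad V(a)=m(\Omega_a),\qquad\psi=(v-a)_+^2 .
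\]
The function $\psi$ is locally Lipschitz on $M$, non-increasing along future directed timelike curves, and zero on $B$.

{\it Integration along geodesics.} For $y\in\Omega_a$ and $w\in B$ we have $0<d(y,w)<D$. If the pair is regular, then $\psi(y)=-\int_0^1\frac{\dd}{\dd t}\psi(\sigma_{yw}(t))\,\dd t$. By \eqref{c2}, a given null set contains $\sigma_{yw}(t)$ only for a null set of triples $(y,w,t)$. So the chain rule applies almost everywhere, and by Tonelli's theorem
\begin{equation}\label{segment}
m(B)\int_{\Omega_a}\psi\,\dd m=\int_0^1G(t)\,\dd t,\qquad G(t):=\int_B\int_{\Omega_a}h(y,w,t)\,\dd m(y)\,\dd m(w),
\end{equation}
where
\[
h(y,w,t)=-2(v-a)_+\,g(\nabla v,\dot\sigma_{yw}(t))\ge0
\]
is evaluated at $\sigma_{yw}(t)$. As $\sigma_{yw}(t)\gg x$, $h$ vanishes unless $\sigma_{yw}(t)\in\Omega_a$. We bound $G$ in two ways.

{\it Contraction towards $w$.} Fix $w\in B$ and let $\varphi=d(x,w)^2-(d^w)^2$. On $\Omega$ this function is monotone and locally Lipschitz, with values in $[0,E]$. By \eqref{grad},
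\[
h(y,w,t)=\frac1{1-t}\big[1_\Omega\,(v-a)_+\,g(\nabla v,\nabla\varphi)\big](\sigma_{yw}(t)).
\]
Integrate over $y$ using \eqref{c2} and Lemma \ref{flux}, and then over $w$. We get
\begin{equation}\label{G1}
G(t)\le CE\,V(a)\,m(B),\qquad0<t\le\tfrac12 .
\end{equation}

{\it Contraction towards $y$.} Fix $y\in\Omega_a$ and $t\in(0,1)$, and let $\varphi=\min\{d_y,tD\}^2$. This function is continuous and monotone, with values in $[0,t^2D^2]$. It is locally Lipschitz off the null set $\partial I^+(y)$. At $\sigma_{yw}(t)$ we have $d_y=t\,d(y,w)<tD$, so by \eqref{grad}
\[
h(y,w,t)=\frac1t\big[1_\Omega\,(v-a)_+\,g(\nabla v,\nabla\varphi)\big](\sigma_{yw}(t)).
\]
Integrate over $w$ using \eqref{c1} and Lemma \ref{flux}, and then over $y$. We get
\begin{equation}\label{G2}
G(t)\le C\,t^{1-n}D^2\,V(a)^2,\qquad0<t<1 .
\end{equation}

{\it Iteration.} Let $0<s\le\frac12$. In \eqref{segment} use \eqref{G1} on $(0,s)$ and \eqref{G2} on $(s,1)$. Since $n\ge3$, for $b>a$ we obtain
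\begin{equation}\label{nash}
(b-a)^2V(b)\le\int_{\Omega_a}\psi\,\dd m\le C\,V(a)\Big(Es+s^{2-n}\frac{D^2V(a)}{m(B)}\Big).
\end{equation}
Set $\lambda=D^2/(E\,m(B))$. As $m(\Omega)/m(B)=\lambda m(\Omega)E/D^2$, the claim \eqref{sharp} is equivalent to
\begin{equation}\label{goal}
\lambda\,m(\Omega)\ge c\,(L^2/E)^{n-1}.
\end{equation}
If $\lambda m(\Omega)>2^{1-n}$ this holds because $L^2\le E$. Otherwise, whenever $V(a)>0$ we can take $s=(\lambda V(a))^\beta$ in \eqref{nash}. This gives
\[
(b-a)^2V(b)\le CE\lambda^\beta\,V(a)^{1+\beta},\qquad b>a>0 .
\]
For $b<L$ the open set $\Omega_b$ contains an initial piece of a maximizing geodesic from $x$ to $z$, so $V(b)>0$. Lemma \ref{iter} with $a_0=L/2$ yields $L^2\le CE(\lambda m(\Omega))^\beta$, which is \eqref{goal}.
\end{proof}

\begin{example}
The exponents in \eqref{sharp} are optimal. In $n$-dimensional Minkowski spacetime let $x=0$, $z=(L,0)$, $D=1$ and $8L\le E\le1$. Let $B$ consist of the points $w=z+(s,\xi)$ with
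\[
\frac E{8L}\le s\le\frac E{4L},\qquad0\le s^2-|\xi|^2\le\frac14 .
\]
Since $d(x,w)^2=d(z,w)^2+2Ls+L^2$, the assumptions hold. The volume of $B$ is comparable to $(E/L)^{n-2}$, so both sides of \eqref{sharp} are comparable to $L^n$.
\end{example}

\subsection{Cauchy hypersurfaces}\label{seccauchy}

In this subsection $M\in\MM$ has a smooth compact spacelike Cauchy hypersurface $\Sigma$, whose mean curvature $H$ and induced metric satisfy
\begin{equation}\label{data}
|H|\le\Lambda,\qquad\Ric_\Sigma\ge-\kappa^2,\qquad\text{the intrinsic diameter of $\Sigma$ is at most }D .
\end{equation}
Constants depend on $n,\kappa,\Lambda,D$. We write $|S|$ for the Riemannian volume of $S\subset\Sigma$. We need two known estimates.

The function $\tau(y)=\max_{p\in\Sigma}d(p,y)$ is continuous. For $y\in I^+(\Sigma)$ the maximum is attained at a {\em foot point}, joined to $y$ by a normal geodesic without focal points before $y$. Along such geodesics, up to proper time $D$, the Raychaudhuri equation bounds the expansion from above by $\Lambda+\kappa^2D$. This bounds the Jacobian of the normal exponential map, cf.\ \cite{tg}. Hence, for $S\subset\Sigma$ open and $L\le D$,
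\begin{equation}\label{hk}
m(\{y:\ 0<\tau(y)\le L,\ y\text{ has a foot point in }S\})\le CL\,|S| .
\end{equation}

By the isoperimetric inequality of B\'erard, Besson and Gallot \cite{bbg}, every domain $U\subset\Sigma$ with $|U|\le|\Sigma|/2$ satisfies $|U|\le C(|U|/|\Sigma|)^\beta\,\mathrm{Area}(\partial U)$. (This is trivial if $\Sigma$ is a circle.) By the coarea formula, every Lipschitz function $\psi\ge0$ on $\Sigma$ with $|\{\psi>0\}|\le|\Sigma|/2$ satisfies
\begin{equation}\label{sob}
\int_\Sigma\psi\le C\Big(\frac{|\{\psi>0\}|}{|\Sigma|}\Big)^\beta\int_\Sigma|\nabla^\Sigma\psi| .
\end{equation}

\begin{proposition}\label{cone}
If $0<L=\tau(z)\le D$, then $m(I^+(\Sigma)\cap I^-(z))\ge c\,L^n\,|\Sigma|$.
\end{proposition}

\begin{proof}
Let $\Omega=I^+(\Sigma)\cap I^-(z)$ and $v=d^z$. On $\Omega$ we have $\tau+v\le L$. For $a>0$ let $V(a)=m(\Omega\cap\{v>a\})$, $W(a)=|\Sigma\cap\{v>a\}|$ and $\psi=(v-a)_+^2$. The value of $v$ at a point of $\Omega$ is at most its value at a foot point, so \eqref{hk} gives
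\begin{equation}\label{VW}
V(a)\le CL\,W(a).
\end{equation}

For small $s>0$ the normal exponential map identifies $\{0<\tau<s\}$ with $(0,s)\times\Sigma$, and $\tau$ with the first coordinate. Let $\Sigma_t=\{\tau=t\}$. Lemma \ref{flux} with $\varphi=\min\{\tau/s,1\}$ gives
\[
\frac1s\int_0^s\!\dd t\int_{\Sigma_t}(v-a)_+\,g(\nabla v,\nabla\tau)\le C\,V(a).
\]
Almost everywhere on $\{v>0\}$ both gradients are unit timelike vectors, so $g(\nabla v,\nabla\tau)^2=1+|\nabla^{\Sigma_t}v|^2$. Thus the integral of $(v-a)_++|\nabla^{\Sigma_t}\psi|$ over $\Sigma_t$ is at most $CV(a)$ along some sequence $t\to0$. As $t\to0$, the induced metrics and the restrictions of $v$ converge uniformly to those on $\Sigma$. By the lower semi-continuity of the total variation,
\begin{equation}\label{trace}
\int_\Sigma\big[(v-a)_++|\nabla^\Sigma\psi|\big]\le C\,V(a).
\end{equation}

We claim that $W(L/2)\ge cL^{n-1}|\Sigma|$. This is clear if $W(L/2)>|\Sigma|/2$. Otherwise \eqref{sob}, \eqref{trace} and \eqref{VW} give
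\[
(b-a)^2W(b)\le CL\,|\Sigma|^{-\beta}\,W(a)^{1+\beta},\qquad b>a\ge L/2 .
\]
Since $v=L$ at a foot point of $z$, we have $W(b)>0$ for $b<L$. Lemma \ref{iter} proves the claim. Finally, \eqref{trace} with $a=L/4$ gives $m(\Omega)\ge V(L/4)\ge cL\,W(L/2)$.
\end{proof}

\section{Nets for the distinction metric}

In a metric measure space, a lower bound on the volume of balls bounds the size of nets by a packing argument. For diamonds, packing controls only disjoint families, while two nearly coincident futures can still belong to points that are far apart for $\gamma$. We therefore need two further facts. The first is that the indicator functions of futures and pasts form a totally bounded set in $L^1$. The second is that when two points are far apart for $\gamma$, the symmetric difference of their futures or pasts contains a long diamond. The link between $\gamma$ and these symmetric differences goes back to \cite{bn}.

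\begin{theorem}\label{nets}
Let $X$ be a region with $\diam X\le D$ and $m(X)<\infty$. Let $\epsilon>0$ and $0<\theta\le1$, and suppose that
\[
m(I(x,z))\ge\theta\,m(X)\qquad\text{for all $x,z\in X$ with }d(x,z)=\epsilon .
\]
Then $\log N(X,2\epsilon)\le C\theta^{-2n-4}$.
\end{theorem}

\begin{proof}
If $m(X)=0$ then $X$ contains no open diamond, so $d=0$ on $X\times X$ and there is nothing to prove. Otherwise let $\mu=m|_X/m(X)$, and consider the Borel set
\[
Z=\{y\in X:\ \mu(I^+(y))\ge\theta\}.
\]
Choose $t=c\theta^2\in(0,1)$ so small that $(1-t)^{-n}A^t-1\le\theta^2/8$. For $y\in Z$ and a Borel function $f\in L^2(X,\mu)$ define
\[
Pf(y)=\frac1{\mu(I^+(y))}\int_{I^+(y)}f(\sigma_{yw}(t))\,\dd\mu(w).
\]
Here $\sigma_{yw}(t)\in X$ by causal convexity.

{\it $P$ is close to the identity on monotone functions.} Let $f\colon X\to[0,1]$ be Borel and monotone. Then $Pf\ge f$ on $Z$. Exchanging the integrations and applying \eqref{c2} to $f\,1_{X\cap I^-(w)}$, we get
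\begin{align}
\int_Z|Pf-f|\,\dd\mu&\le\frac1\theta\int_X\int_{I^-(w)}[f(\sigma_{yw}(t))-f(y)]\,\dd\mu(y)\,\dd\mu(w)\notag\\
&\le\frac1\theta\big((1-t)^{-n}A^t-1\big)\le\frac\theta8 .\label{close}
\end{align}

{\it $P$ is compact, with uniform bounds.} By Jensen's inequality and \eqref{c1}, for every $y\in Z$
\[
|Pf(y)|^2\le P(f^2)(y)\le\Gamma\,\|f\|^2_{L^2(\mu)},\qquad\Gamma:=A\theta^{-1}t^{-n}\le C\theta^{-2n-1}.
\]
So $\sum_i|Pe_i(y)|^2\le\Gamma$ for any orthonormal basis $(e_i)$. Hence $P\colon L^2(X,\mu)\to L^2(Z,\mu)$ has Hilbert-Schmidt norm at most $\sqrt\Gamma$. Let $k=\lfloor256\,\Gamma\theta^{-2}\rfloor$. The $(k+1)$-th singular value of $P$ is at most $\sqrt{\Gamma/(k+1)}\le\theta/16$. Thus the image of the unit ball lies within $\theta/16$ of a ball of radius $\sqrt\Gamma$ in a subspace of dimension at most $k$. That ball is covered by at most $K=(1+32\sqrt\Gamma/\theta)^k$ balls of radius $\theta/16$. So the image of the unit ball is covered by at most $K$ balls of radius $\theta/8$, and $\log K\le C\theta^{-2n-4}$.

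{\it The partition.} To $x\in X$ associate the monotone functions $1_{I^+(x)}$ and $1-1_{I^-(x)}$. Divide $X$ into at most $K^2$ classes, by choosing for each of the two functions a ball of the covering that contains its image under $P$. If $x,x'$ are in the same class, then by \eqref{close}
\begin{equation}\label{symdiff}
\mu\big(Z\cap(I^\pm(x)\triangle I^\pm(x'))\big)\le\frac\theta8+\frac\theta4+\frac\theta8<\theta .
\end{equation}
It remains to show that $\gamma(x,x')\le2\epsilon$.

Let $z\in X$ with $d(x,z)>2\epsilon$. On a maximizing geodesic from $x$ to $z$ take $y_1,y_2$ with $d(x,y_1)=d(y_1,y_2)=\epsilon$. Every point of $I(x,y_1)$ has $I(y_1,y_2)$ in its future, so $I(x,y_1)\subset Z\cap I^+(x)$. As this diamond has $\mu$-measure at least $\theta$, by \eqref{symdiff} it meets $I^+(x')$. Hence $x'\ll y_1$ and
\[
d(x',z)\ge d(y_1,z)=d(x,z)-\epsilon .
\]

Now let $z\in X$ with $d(z,x)>2\epsilon$. On a maximizing geodesic from $z$ to $x$ take $y_1,y_2$ with $d(y_1,y_2)=d(y_2,x)=\epsilon$. Then $I(y_1,y_2)\subset Z\cap I^-(x)$, so this diamond meets $I^-(x')$. Hence $y_1\ll x'$ and
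\[
d(z,x')\ge d(z,y_1)=d(z,x)-2\epsilon .
\]
Therefore $d(x',z)\ge d(x,z)-2\epsilon$ and $d(z,x')\ge d(z,x)-2\epsilon$ for all $z\in X$, the remaining cases being trivial. Exchanging $x$ and $x'$ concludes the proof.
\end{proof}

\section{Compactness}

\subsection{Regions in the past of an observer}

\begin{theorem}\label{main}
Let $0<\delta\le D$. Consider the regions $X$ of spacetimes $M\in\MM$ for which there are $q,r\in M$ with
\[
X\subset J^-(q),\qquad d(q,r)\ge\delta,\qquad d(x,r)\le D\ \text{ for every }x\in X .
\]
This family is precompact. Each member has finite volume, and for $x,z\in X$ and $0<\epsilon\le D$ it satisfies
\begin{align}
m(I(x,z))&\ge c\Big(\frac{\delta\,d(x,z)}{D^2}\Big)^{2n-2}m(X),\label{doubling}\\
\log N(X,\epsilon)&\le C\Big(\frac{D^2}{\delta\epsilon}\Big)^{4(n-1)(n+2)}.\label{entropy}
\end{align}
\end{theorem}

\begin{proof}
Clearly $\diam X\le D$. The time dual of Theorem \ref{vol}, applied to the diamond $I(q,r)$ and the set $X$, gives
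\[
m(I(q,r))\ge c\,(\delta/D)^{2n-2}\,m(X).
\]
In particular $m(X)<\infty$. For $x\ll z$ in $X$, Theorem \ref{vol} with $B=I(q,r)$ gives
\[
m(I(x,z))\ge c\,(d(x,z)/D)^{2n-2}\,m(I(q,r)).
\]
This proves \eqref{doubling}. Now \eqref{entropy} follows from Theorem \ref{nets}, and precompactness from Proposition \ref{utb}.
\end{proof}

Taking for $r$ the endpoint of the prolonged geodesic, and reversing time if necessary, we get the following.

\begin{corollary}\label{diamonds}
Consider the causal diamonds $J(p,q)$ in spacetimes of $\MM$ such that a maximizing timelike geodesic from $p$ to $q$ can be prolonged at one of its ends, by a length $\delta$, to a maximizing geodesic of length at most $D$. This family is precompact.
\end{corollary}

In particular, let $\sigma_j\colon[-R_j,R_j]\to M_j\in\MM$ be maximizing unit speed geodesics with $R_j\to\infty$. By a diagonal argument there is a subsequence along which, for every $R\in\mathbb N$, the diamonds $J(\sigma_j(-R),\sigma_j(R))$ converge to a bounded Lorentzian length space.

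\begin{example}
The margin $\delta$ is needed. We use the spacetime in which doubling was shown to fail in \cite{cgs}, namely $(-\frac\pi2,\frac\pi2)\times\R$ with $g=-\dd t^2+\cos^2t\,\dd x^2$. It is globally hyperbolic and has positive timelike Ricci curvature. The diamonds $J((-T,0),(T,0))$ have diameter less than $\pi$, and they exhaust the spacetime as $T\to\pi/2$. Let $x_i=(0,2i)$ and $z_i=(1,2i)$ for $i\in\mathbb Z$. Then $d(x_i,z_i)=1$, while $d(x_j,z_i)=0$ for $j\ne i$ because $\int_0^1\dd t/\cos t<2$. So $N(\cdot,1/3)$ is unbounded on these diamonds.
\end{example}

\begin{example}\label{finsler}
The curvature entered Theorem \ref{main} only through \eqref{c1} and \eqref{c2}. Still, these inequalities do not suffice without the symmetry of $g$. On $\R^2$ consider, for $k\ge2$, the Lorentz-Finsler distance
\[
d(p,p+(s,t))=s^{1/k}t^{1-1/k}\quad\text{for }s,t>0,
\]
and zero otherwise. Segments are maximizing, and Lebesgue measure satisfies \eqref{c1} and \eqref{c2} with exponent $2$ and $A=1$. The diamond $X=[0,1]^2$ satisfies the conditions of Theorem \ref{main} with $q=(1,1)$, $r=(2,2)$, $\delta=1$, $D=2$. For $0\le i<2^k$ let $x_i=(i2^{-k},0)$ and $z_i=((i+1)2^{-k},1)$. Then $d(x_i,z_i)=1/2$ and $d(x_j,z_i)=0$ for $j>i$. So $N(X,1/5)\ge2^k$.
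\end{example}

\begin{example}\label{expo}
We do not claim that the exponent in \eqref{entropy} is optimal. However, the bound cannot be replaced by a polynomial one. Let $a\colon(0,\infty)\to(0,1]$ be smooth and concave, with $a(s)=s$ for small $s$ and $a(s)=1$ for $s\ge2$. Let $\chi\ge0$ be smooth, with integral one and compact support in $\{a''<0\}$. Given a smooth function $h\colon(\R/\mathbb Z)^2\to[0,1]$ and a small $\eta>0$, consider on $(0,\infty)\times\R\times(\R/\mathbb Z)^2$ the metric
\[
g=-\dd u\,\dd v+a^2\dd x_1^2+\dd x_2^2+\eta^{-1}\chi\,h\,\dd u^2 ,
\]
where $a$ and $\chi$ are evaluated at $u/\eta$. Its Ricci tensor is
\[
-\Big(\frac{a''}{\eta^2a}+\frac{\chi}{2\eta}\big(a^{-2}\partial_1^2h+\partial_2^2h\big)\Big)\dd u^2,
\]
which is non-negative for small $\eta$. The metric is globally hyperbolic, since its cones are contained in those of the warped product obtained for $h=0$. A curve parametrized by $u$ is causal iff
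\begin{equation}\label{cost}
\dot v\ge a^2\dot x_1^2+\dot x_2^2+\eta^{-1}\chi h .
\end{equation}
It follows that $X=\{u\le1,\ 0\le v\le1\}$ satisfies the conditions of Theorem \ref{main} with $q=(2,3,0,0)$, $r=(3,4,0,0)$, $\delta=1$, $D=4$.

Fix $k\ge2$, and assign distinct numbers $c_S\in[0,\frac1{10k}]$ to the subsets $S\subset\{1,\dots,k\}$. Choose $h$ so that, for $x_2$ near $c_S$ and $|x_1-\frac ik|\le\frac1{3k}$, we have $h=0$ if $i\in S$ and $h=1$ if $i\notin S$. Let $p_S=(\eta^3,0,0,c_S)$ and $z_i=(\frac1{9k^2},\frac12,\frac ik,0)$.

If $i\in S$, move $x_1$ from $0$ to $i/k$ while $\eta^3\le u\le2\eta^3$. By \eqref{cost} this can be done with an increase of $v$ of at most $4\eta$. Keep $v,x_1,x_2$ fixed until $u=2\eta$, and then go straight to $z_i$. For small $\eta$ we get
\[
d(p_S,z_i)^2\ge\Big(\frac1{9k^2}-2\eta\Big)\Big(\frac12-4\eta\Big)-c_S^2\ge\frac1{25k^2}.
\]
If $i\notin S$, suppose that a timelike curve joins $p_S$ to $z_i$. Along it $v$ increases by $1/2$. By \eqref{cost} and the Cauchy-Schwarz inequality, for $u/\eta$ in the support of $\chi$ we have
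\[
|x_2-c_S|=O(\sqrt\eta),\qquad\Big|x_1-\frac ik\Big|\le\frac1{k\sqrt{18}}+O(\sqrt\eta).
\]
For small $\eta$ this forces $h=1$ there, so $v$ increases by at least $1$, a contradiction. Thus $d(p_S,z_i)=0$.

The points $p_S$ are therefore $\frac1{5k}$-separated, and $N(X,\frac1{11k})\ge2^k$.
\end{example}

\begin{example}\label{holes}
The diamonds of Corollary \ref{diamonds} cannot be covered by a bounded number of diamonds of small diameter, which is what the precompactness criterion of \cite{mos} requires. As in the counterexample to almost splitting in \cite{split}, we use small black holes. Take distinct points $a_1,\dots,a_k$ on the unit sphere of $\R^3$ and the Majumdar-Papapetrou metric \cite{hh}
\[
g=-U^{-2}\dd t^2+U^2\dd x^2,\qquad U=1+\eta\sum_i|x-a_i|^{-1}.
\]
It solves the Einstein-Maxwell equations, so its timelike Ricci curvature is non-negative. It is globally hyperbolic because the optical metric $U^4\dd x^2$ is complete.

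Choose disjoint closed balls $B_i$ centered at $a_i$, of a common radius at most $1/10$. Take $\eta$ so small that $U\le2$ outside their interiors. Let $b_i\in B_i$ be at optical distance $1$ from $\partial B_i$. The points $y_i=(0,b_i)$ lie in $X=J((-7,0),(7,0))$. Moreover, $U\le 2$ at the origin and $d\le|\Delta t|$. So $X$ satisfies the conditions of Theorem \ref{main} with $r=(8,0)$, $\delta=1/2$, $D=15$. If the $a_i$ are placed in antipodal pairs, the origin is a critical point of $U$, and for small $\eta$ one can use the diamond whose vertices lie on a maximizing geodesic from $(-20,0)$ to $(20,0)$ at times $\pm10$. Indeed, such a geodesic converges to the $t$-axis as $\eta\to0$, since $U\ge1$ and $U(0)\to1$. That diamond contains $X$ and is as in Corollary \ref{diamonds}, with $\delta=1$ and $D=40$.

Suppose that $J(p',q')$ contains three of the $y_i$. For one of them, neither $p'$ nor $q'$ lies over $B_i$. Then $p'\le(-1,e)$ and $(1,e')\le q'$ for some $e,e'\in\partial B_i$. Moving from $e$ to $e'$ along $\partial B_i$ shows that $d(p',q')\ge\sqrt{1-\pi^2/25}>1/2$. So at least $k/2$ diamonds of diameter at most $1/2$ are needed to cover $X$.
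\end{example}

\subsection{Cauchy slabs}

The {\em slab} of height $D$ around a Cauchy hypersurface $\Sigma$ is the set of points $y$ such that $d(p,y)\le D$ and $d(y,p)\le D$ for every $p\in\Sigma$. It is a region of diameter at most $2D$. We do not assume geodesic completeness, so the slab need not be compact.

\begin{theorem}\label{slab}
Consider the spacetimes in $\MM$ with a smooth compact spacelike Cauchy hypersurface $\Sigma$ that satisfies \eqref{data}. The slabs $X$ of height $D$ around $\Sigma$ form a precompact family. Each has finite volume and satisfies
\begin{equation}\label{slabvol}
m(I(x,z))\ge c\,d(x,z)^{3n-2}\,m(X),\qquad x,z\in X,
\end{equation}
where $c>0$ depends only on $n,\kappa,\Lambda,D$.
\end{theorem}

\begin{proof}
By \eqref{hk} and its time dual, $m(X)\le C|\Sigma|$. Let $x\ll z$ in $X$ and $L=d(x,z)$, and fix a maximizing geodesic between them. Up to time reversal, its midpoint lies in $J^+(\Sigma)$. Let $y$ be its point with $d(y,z)=L/4$. Then $L/4\le\tau(y)\le D$.

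The set $B=I^+(\Sigma)\cap I^-(y)$ lies in $J^-(y)$, and $d(w,z)\le\tau(z)\le D$ for $w\in B$. By the time dual of Theorem \ref{vol} and by Proposition \ref{cone},
\[
m(I(x,z))\ge m(I(y,z))\ge cL^{2n-2}\,m(B)\ge cL^{3n-2}\,|\Sigma| .
\]
This proves \eqref{slabvol}. Theorem \ref{nets} and Proposition \ref{utb} give precompactness.
\end{proof}

\begin{remark}
Let $\nu$ be the unit normal and $e$ a unit vector tangent to $\Sigma$. By the Gauss equation, $\Ric_\Sigma(e,e)$ equals $\Ric(e,e)+g(R(e,\nu)\nu,e)$ up to terms quadratic in the second fundamental form. So the assumptions of \cite[Thm.\ 8.9]{mos} imply \eqref{data}, and Theorem \ref{slab} applies to all the spacetimes considered there. Once the sectional bound is dropped, the ambient bound no longer controls $\Ric_\Sigma$. The next example shows that precompactness is then lost.
\end{remark}

\begin{example}\label{bags}
Attach $k$ unit $3$-spheres to a further one through Gromov-Lawson tunnels, which can be taken arbitrarily small \cite{gl,bds}. We get a closed manifold $(\Sigma,h)$ with scalar curvature $R>0$ and diameter bounded independently of $k$. It contains $k$ disjoint unit hemispheres, with poles $o_i$. On $\R\times\Sigma$ let
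\[
g=-\dd t^2+h-t^2(\Ric_h+h).
\]
The hypersurface $t=0$ is totally geodesic. Along it
\[
\Ric=(R+3)\,\dd t^2-h=(R+2)\,\dd t^2-g .
\]
So there $\Ric\ge-g$ as quadratic forms, and $\Ric$ is positive on causal vectors. Let $M$ be the Cauchy development of $\{t=0\}$ inside the open set where the metric on the slices is Riemannian and $\Ric$ is positive on causal vectors. Then $M\in\mathfrak M(4,0)$.

Over each hemisphere $g=-\dd t^2+(1-3t^2)h$. Hence there is $t_0>0$, independent of $k$, such that $x_i=(-t_0,o_i)$ and $z_i=(t_0,o_i)$ belong to the Cauchy development of the $i$-th hemisphere. We have $d(x_i,z_i)=2t_0$, and $d(x_j,z_i)=0$ for $j\ne i$. So every slab $X$ of height at least $t_0$ has $N(X,t_0/2)\ge k$.
\end{example}

\subsection{Limit measures}

The volume bounds give precompactness also in the measured sense, and they show that the limit measure charges every non-empty chronological diamond. For notions of measured convergence in this setting see \cite{bs}.

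\begin{corollary}
Let $X_j$ be regions of positive volume in the family of Theorem \ref{main} or of Theorem \ref{slab}. Let $\mu_j$ be the image on $\hat X_j$ of the normalized volume of $X_j$. Along a subsequence, $\hat X_j$ converges to a bounded Lorentzian length space $Y$, and the following holds. The spaces $\hat X_j$ and $Y$, with their distinction metrics, embed isometrically in a compact metric space in which
\begin{itemize}
\item[(a)] $\hat X_j\to Y$ in the Hausdorff sense, and $d(x_j,z_j)\to d(x,z)$ whenever $x_j\to x$ and $z_j\to z$;
\item[(b)] $\mu_j$ converges weakly to a probability measure $\mu$ on $Y$, which satisfies $\mu(I(x,z))\ge c\,d(x,z)^\alpha$ for $x,z\in Y$.
\end{itemize}
Here $\alpha=2n-2$ in the first case and $\alpha=3n-2$ in the second, and $c>0$ depends only on the parameters of the family.
\end{corollary}

\begin{proof}
Pass to a convergent subsequence and take correspondences with $Y$ whose distortion tends to zero. Their distortion for $\gamma$ also tends to zero. Gluing the spaces along them, as in metric geometry, gives a compact metric space with property (a). By Prokhorov's theorem a subsequence of $\mu_j$ converges weakly.

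Let $L=d(x,z)>0$, and take $x_j,z_j\in X_j$ converging to $x,z$. Let $I_j$ be the diamond spanned by the middle third of a maximizing geodesic from $x_j$ to $z_j$. By \eqref{doubling} or \eqref{slabvol}, $\liminf\mu_j(I_j)\ge cL^\alpha$. By (a), the sets $I_j$ eventually enter every neighborhood of the compact set $\{d_x\ge L/3\}\cap\{d^z\ge L/3\}\subset I(x,z)$. So this set has $\mu$-measure at least $cL^\alpha$.
\end{proof}

\subsection{A characterization of precompact families}

For a region $X$ let
\[
X_\epsilon=\{x\in X:\ d(x,z)\ge\epsilon\text{ for some }z\in X\}.
\]
The last theorem says that, under a timelike Ricci bound, compactness can be lost only at the future boundary. It applies also to whole spacetimes of finite diameter.

\begin{theorem}\label{iff}
A family $\mathfrak X$ of regions in spacetimes of $\MM$ is precompact if and only if
\begin{itemize}
\item[(i)] the diameters are uniformly bounded, and
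\item[(ii)] for every $\epsilon>0$ there are $\delta>0$ and $k\in\mathbb N$ such that, for every $X\in\mathfrak X$, we have $X_\epsilon\subset J^-(Q)$ for some $Q\subset X_\delta$ with at most $k$ points.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathfrak X$ be precompact. By Proposition \ref{utb}, (i) holds and each $X$ has an $\epsilon/4$-net $F$ of uniformly bounded cardinality. If $d(x,z)\ge\epsilon$, take $s\in F$ within $\epsilon/4$ of the midpoint of a maximizing geodesic from $x$ to $z$. Then $d(x,s)\ge\epsilon/4$ and $d(s,z)\ge\epsilon/4$. So (ii) holds with $\delta=\epsilon/4$ and $Q=F\cap X_{\epsilon/4}$.

Conversely, assume (i) with bound $D$, and (ii). Fix $\epsilon>0$ and $X\in\mathfrak X$, and let $\delta,k,Q$ be as in (ii). For each $q\in Q$, Theorem \ref{main} applies to the region $X\cap J^-(q)$. So this region has an $\epsilon/3$-net $F_q$, for its own distinction metric, of uniformly bounded cardinality. Let $F=\bigcup_qF_q$.

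We claim that $F$ meets $I(x,z)$ whenever $x,z\in X$ and $d(x,z)=2\epsilon$. The midpoint $y$ of a maximizing geodesic from $x$ to $z$ lies in $X_\epsilon$, so $y\le q$ for some $q\in Q$. The arc from $x$ to $y$ is then contained in $X\cap J^-(q)$. A point $s\in F_q$ within $\epsilon/3$ of the midpoint of this arc satisfies $d(x,s)\ge\epsilon/6$ and $d(s,y)\ge\epsilon/6$. This proves the claim.

Divide the points $x\in X$ into at most $4^{|F|}$ classes, according to the pair of sets $F\cap I^+(x)$ and $F\cap I^-(x)$. Let $x,x'$ be in the same class, and let $z\in X$ with $d(x,z)>2\epsilon$. On a maximizing geodesic from $x$ to $z$ take $y$ with $d(x,y)=2\epsilon$, and take $s\in F\cap I(x,y)$. Then $x'\ll s\ll y$, so $d(x',z)\ge d(x,z)-2\epsilon$. The dual inequality is proved in the same way, hence $\gamma(x,x')\le2\epsilon$. Thus $N(X,2\epsilon)\le4^{|F|}$, and Proposition \ref{utb} applies.
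\end{proof}

\end{document}
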